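\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title[Strings of resonances for multiple delta-potentials]{Strings of resonances for multiple delta-potentials of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the semiclassical resonances of $N$ potentials
$C_jh^{1+\beta_j}\delta(x-x_j)$ on $\RR$, for all positions and all real
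exponents. Every resonance in a fixed energy window lies within $O(h)$ of
one of at most $N-1$ explicit lines $\Im z=-\gamma h\log(1/h)$. We count
the resonances on each line with remainder $O(1)$ and find the
distribution of the $O(h)$ term. The bound $N-1$ is sharp and also holds
for potentials with $N$ jump singularities, which proves a conjecture of
Cunningham. For strong deltas the line $\gamma=0$ splits, up to a set of
density zero, into finitely many strings $-\Im z\asymp h^{1+\kappa}$. There
are at most $N-1$ of these for rationally independent spacings. For
distinct negative exponents and arbitrary spacings the sharp bound is
$2^{N-1}-1$.
\end{abstract}

\maketitle

\section{Introduction}

We study quantum systems in which a wave is confined only by partial
reflection at thin barriers. When the reflected amplitude is a positive
power of $h$, the resonances of such a system tend to line up in strings
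\begin{equation}\label{e:log}
\Im z\sim-\gamma h\log(1/h).
\end{equation}
These strings, or their high energy counterparts, are known for singular
potentials on the line \cite{Zw}, \cite{ChCu}, \cite{Cu}; for point
interactions in $\RR^3$ \cite{AlKa}; for conic manifolds \cite{HiWu}; and
for a delta barrier on the half-line \cite{DaMa}. In the last example, once
the barrier is strong enough to reflect nearly everything, the logarithm
gives way to a power law
\begin{equation}\label{e:power}
-\Im z\asymp h^{1+\kappa}.
\end{equation}

Our model consists of $N$ barriers $C_jh^{1+\beta_j}\delta(x-x_j)$ on
$\RR$. For $\beta_j>0$, Datchev, Marzuola and Wunsch \cite[Theorem 7]{DMW}
proved that resonances with $z=h^{o(1)}$ and $\Im z\ge-Mh\log(1/h)$ obey
\eqref{e:log} along subsequences, with at most $2^{N-1}-1$ candidates for
$\gamma$. Brady \cite{Br} added the generic assumption that no edge of an
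associated Newton polygon contains three of its defining points. Under that
assumption he identified the values of $\gamma$, obtained the sharp bound
$N-1$, and constructed resonances on each string with error $o(h)$.
Cunningham \cite{Cu} treated the parallel problem of a potential with $N$
jump singularities, under a noncancellation hypothesis. He computed the
densities of the strings, bounded their number by $N(N-1)/2$, and
conjectured that $N-1$ is the optimal bound in both problems for all values
of the parameters. He also records \cite[Section 1.2]{Cu} the open
question, going back to \cite[Conjecture 1]{Br}, of whether the strings
contain all the resonances of the delta model.

We settle these questions, and we allow the $\beta_j$ to be any real
numbers. Each of the $N-1$ intervals between neighboring deltas is assigned
an explicit number $\gamma_j\ge0$. Every resonance in a fixed energy window
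is within $O(h)$ of one of the corresponding lines, and each line obeys a
Weyl law, with bounded remainder, in the total length of its intervals
(Theorem~\ref{t:main}). No genericity and no a priori bound on $\Im z$ is
needed. We then find the limiting distribution of the $O(h)$ term
(Theorem~\ref{t:second}); in the cases excluded in \cite{Br}, a string can
fill a band of thickness comparable to $h$. The same method gives the other
half of Cunningham's conjecture, without his noncancellation hypothesis
(Theorem~\ref{t:jumps}).

When two or more of the $\beta_j$ are nonpositive, the value $\gamma=0$
occurs. We show that this string is made up, apart from a set of density
zero, of finitely many strings \eqref{e:power}. For rationally independent
spacings there is again one explicit exponent for each interval
(Theorem~\ref{t:power}). For other spacings, tunneling between intervals
can produce many more. When the $\beta_j$ are negative and distinct we find
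all the exponents for all spacings, and the largest possible number of them
turns out to be exactly $2^{N-1}-1$ (Theorem~\ref{t:distinct}).

\section{General setup}

Let $N\ge2$, let $x_1<\dots<x_N$, and put
$$
P=-h^2\pa_x^2+\sum_{j=1}^NC_jh^{1+\beta_j}\delta(x-x_j),\qquad
C_j\in\RR\setminus\{0\},\quad\beta_j\in\RR.
$$
The poles $x_j$ cut the line into intervals $I_0,\dots,I_N$, numbered from
the left. The bounded ones have lengths $\ell_j=x_{j+1}-x_j$. We write
$$
\beta_j^+=\max(\beta_j,0),\qquad a_j=\max(-\beta_j,0),\qquad
\Lambda=\log(1/h),
$$
and call $x_j$ \emph{strong} if $a_j>0$. The notation $A\asymp B$ means
that $A/B$ is bounded above and below by positive constants. For $z\ne0$
set
$$
\lambda=\frac zh,\qquad\Upsilon_j=\frac{C_jh^{\beta_j}}{2iz},\qquad
W_j=e^{2i\ell_j\lambda}.
$$

A solution of $(P-z^2)u=0$ has the form $u=y^-+y^+$, where $y^\pm$ is a
multiple of $e^{\pm i\lambda x}$ on each $I_j$. At $x_j$ the function $u$
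is continuous and $u'$ jumps by $2i\lambda\Upsilon_ju(x_j)$. Thus the
column vector $y=(y^-,y^+)$ is multiplied by
$e^{-i\ell_j\lambda}\diag(1,W_j)$ across $I_j$, and across $x_j$ by $M_j$,
where
\begin{equation}\label{e:M}
M_j^{\pm1}=I\pm\Upsilon_j\begin{pmatrix}-1\\1\end{pmatrix}
\begin{pmatrix}1&1\end{pmatrix}.
\end{equation}
We call $z$ a \emph{resonance} if some nonzero solution has $y^+=0$ on
$I_0$ and $y^-=0$ on $I_N$. The resonances are therefore the zeros of the
secular determinant $D(z)$, the upper left entry of
$$
M_N\diag(1,W_{N-1})M_{N-1}\cdots\diag(1,W_1)M_1,
$$
and we count them with their multiplicities as zeros.

For $S\subset\{1,\dots,N-1\}$ let $\ell(S)=\sum_{j\in S}\ell_j$, and let
$\pa S$ be the set of $j\in\{1,\dots,N\}$ for which exactly one of $j-1$,
$j$ lies in $S$. Multiplying out the matrices gives
\begin{equation}\label{e:D}
D(z)=\sum_Sc_S(z)e^{2i\ell(S)\lambda}.
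\end{equation}
Here $c_S$ is a product of $N$ factors. The $j$th is $1-\Upsilon_j$ if
neither of $j-1,j$ is in $S$, $1+\Upsilon_j$ if both are, $\Upsilon_j$ if
only $j$ is, and $-\Upsilon_j$ if only $j-1$ is.

Let $u$ be the solution belonging to a resonance with $\Re z\ne0$. We
multiply the equation by $\bar u$, integrate over $[x_1,x_N]$ and take
imaginary parts. This gives the standard flux identity (compare
\cite{CdVTr})
\begin{equation}\label{e:flux}
-\Im z=\frac h2\,\frac{|u(x_1)|^2+|u(x_N)|^2}{\|u\|^2}>0,\qquad
\|u\|^2=\int_{x_1}^{x_N}|u|^2\,dx.
\end{equation}
If $\Im\lambda$ is bounded and $\Re\lambda$ is large, then
$\|u\|\asymp\sup|u|\asymp\sup|y|$, the suprema being over $(x_1,x_N)$.

\section{Logarithmic strings for $N$ deltas}

As in the classical theory of exponential sums \cite{La}, and as in
\cite{DMW} and \cite{Br}, we look for the largest term of \eqref{e:D}. The
main point is that, away from $N-1$ lines, there is always exactly one.
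Coincidences among the lengths and exponents then cannot cause
cancellation.

\subsection{Newton polygons}

We use a polygon built from $N$ points, one for each pole.

\begin{definition}
Given $b\in[0,\infty)^N$, let $\hat b$ be the largest convex function on
$[2x_1,2x_N]$ with $\hat b(2x_j)\le b_j$ for all $j$. Let $\mu_j$ be its
slope on $[2x_j,2x_{j+1}]$, and put
\begin{equation}\label{e:gamma}
\gamma_*(b)=\min_{j<k}\frac{b_j+b_k}{2(x_k-x_j)},\qquad
\gamma_j(b)=\max\big(\gamma_*(b),|\mu_j|\big),\quad1\le j\le N-1.
\end{equation}
\end{definition}

The functions $\gamma_j(b)$ are Lipschitz and homogeneous of degree one.
The sizes of the terms of \eqref{e:D} will be measured by
$$
\phi_S(t)=2t\,\ell(S)-b(\pa S),\qquad b(\pa S)=\sum_{j\in\pa S}b_j.
$$

\begin{lemma}\label{l:newton}
For $t\in\RR$ let $S(t)=\{j:\gamma_j(b)<t\}$. Then for every $S$,
$$
\phi_{S(t)}(t)-\phi_S(t)\ge2\sum_{j\in S\triangle S(t)}\ell_j\,|t-\gamma_j(b)|.
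$$
\end{lemma}

\begin{proof}
Let $j_0$ be the smallest index minimizing $b_j+2\gamma_*x_j$, and $k_0$
the largest index minimizing $b_k-2\gamma_*x_k$. The sum of these two
expressions is nonnegative for all $j,k$, and it vanishes for some $j<k$.
Hence $j_0<k_0$ and
$$
b_{j_0}+b_{k_0}=2\gamma_*(x_{k_0}-x_{j_0}).
$$
The graph of $\hat b$ has supporting lines of slopes $-\gamma_*$ and
$\gamma_*$ at its vertices $(2x_{j_0},b_{j_0})$ and $(2x_{k_0},b_{k_0})$.
So $\mu_j<-\gamma_*$ for $j<j_0$, $\mu_j>\gamma_*$ for $j\ge k_0$, and
$|\mu_j|\le\gamma_*$ otherwise.

Define $\psi_j=-\hat b(2x_j)$ for $j\le j_0$, $\psi_j=\hat b(2x_j)$ for
$j\ge k_0$, and
$$
\psi_j=-b_{j_0}+2\gamma_*(x_j-x_{j_0})=b_{k_0}-2\gamma_*(x_{k_0}-x_j),
\qquad j_0<j<k_0.
$$
Then
\begin{equation}\label{e:psi}
\psi_{j+1}-\psi_j=2\ell_j\gamma_j,\qquad|\psi_j|\le b_j.
\end{equation}
For $j_0<j<k_0$ the inequality is the definition of $\gamma_*$ applied to
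the pairs $(j_0,j)$ and $(j,k_0)$. For the other $j$ it holds because
$0\le\hat b(2x_j)\le b_j$.

If $\{j,\dots,k-1\}$ is a maximal run of consecutive elements of $S$, then
$2\sum_{i=j}^{k-1}\ell_i\gamma_i=\psi_k-\psi_j\le b_j+b_k$. Summing over
the runs gives
\begin{equation}\label{e:dual}
\phi_S(t)\le2\sum_{i\in S}\ell_i(t-\gamma_i).
\end{equation}
The set $S(t)$ is empty if $t\le\gamma_*$. Otherwise it is the single run
$\{i:|\mu_i|<t\}=\{j,\dots,k-1\}$, where $j\le j_0$ and $k\ge k_0$
correspond to vertices of the graph, so that $\psi_j=-b_j$ and
$\psi_k=b_k$. In both cases \eqref{e:dual} is an equality for $S(t)$, and
the lemma follows by subtraction.
\end{proof}

\subsection{Location and density of the strings}

We begin with an estimate which holds for every $h>0$ and at every energy.
Put
$$
b_j(z)=\max(0,-\log|\Upsilon_j|),\qquad
d(z)=\frac N{2\min_j\ell_j}\log\frac{4|z|}{|\Re z|}.
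$$

\begin{proposition}\label{p:dominant}
Let $\Re z\ne0$ and $t=-\Im z/h$. Suppose that
$|t-\gamma_j(b(z))|\ge d(z)$ for every $j$, and let
$S=\{j:\gamma_j(b(z))<t\}$. Then the moduli of all the other terms of
\eqref{e:D} add up to at most $\frac12|c_S(z)e^{2i\ell(S)\lambda}|$. In
particular, $z$ is not a resonance.
\end{proposition}

\begin{proof}
Let $\rho=|\Re z|/|z|$. Taking imaginary parts of $1\pm\Upsilon_j$ and of
$1\pm\Upsilon_j^{-1}$ shows that
$$
\rho\le\frac{|1\pm\Upsilon_j|}{\max(1,|\Upsilon_j|)}\le2,
\qquad\text{while}\qquad
\frac{|\Upsilon_j|}{\max(1,|\Upsilon_j|)}=e^{-b_j(z)}.
$$
After division by $\prod_j\max(1,|\Upsilon_j|)$, the term indexed by $S'$
thus has modulus between $\rho^Ne^{\phi_{S'}(t)}$ and
$2^Ne^{\phi_{S'}(t)}$, with $b=b(z)$. By Lemma~\ref{l:newton}, the ratio to
be estimated is at most
$2^{N-1}(2/\rho)^Ne^{-2d(z)\min_j\ell_j}=\frac12$.
\end{proof}

From now on we fix $0<E_1<E_2$ and, unless otherwise stated, take
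$b=\beta^+$. We write
$$
\gamma_j=\gamma_j(b),\qquad\Gamma=\{\gamma_1,\dots,\gamma_{N-1}\},\qquad
L_\gamma=\sum_{j:\,\gamma_j=\gamma}\ell_j.
$$

\begin{theorem}\label{t:main}
Let the $x_j$, $C_j$ and $\beta_j\in\RR$ be arbitrary. There are $K,h_0>0$
such that the following hold for $h<h_0$.
\begin{enumerate}
\item Every resonance with $E_1\le\Re z\le E_2$ satisfies
\begin{equation}\label{e:string}
|\Im z+\gamma h\log(1/h)|\le Kh
\end{equation}
for some $\gamma\in\Gamma$. In particular there are at most $N-1$ strings.
\item For each $\gamma\in\Gamma$, and uniformly in $E_1\le E<E'\le E_2$,
the number of resonances satisfying \eqref{e:string} and $E\le\Re z\le E'$
is
$$
\frac{L_\gamma(E'-E)}{\pi h}+O(1).
$$
\end{enumerate}
\end{theorem}

Under the assumption of \cite{Br}, the set $\Gamma$ is the one described
there by a partition of $[x_1,x_N]$. The bound $N-1$ is attained for any
positions, with any prescribed values $0<\gamma_1<\dots<\gamma_{N-1}$.
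Indeed, take
\begin{equation}\label{e:sharp}
b_1=b_2=\ell_1\gamma_1,\qquad b_{j+1}=b_j+2\ell_j\gamma_j\quad(j\ge2).
\end{equation}
The slopes are then $0,\gamma_2,\dots,\gamma_{N-1}$. Also
$b_j+b_k\ge b_1+b_k\ge2\gamma_1(x_k-x_1)$ for $j<k$, with equality for
$k=2$, so $\gamma_*=\gamma_1$.

\begin{proof}
For $E_1\le\Re z\le E_2$ we have $b(z)=\Lambda\beta^++O(1+|\Im z|)$, and
hence
$$
\gamma_j(b(z))=\Lambda\gamma_j+O(1+|\Im z|),\qquad d(z)=O(1+|\Im z|).
$$
By Proposition~\ref{p:dominant}, a resonance obeys
$|\Im z+\gamma_jh\Lambda|\le Ch(1+|\Im z|)$ for some $j$. For small $h$
this forces $|\Im z|\le1$, and (1) follows.

For (2) we apply the argument principle to the rectangle in question. If a
vertical side meets a zero, we first move it outward by an arbitrarily
small amount. When $K$ is large, Proposition~\ref{p:dominant} applies on
the top and bottom sides, with $S$ equal respectively to
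$$
S_-=\{j:\gamma_j<\gamma\}\quad\text{and}\quad S_+=\{j:\gamma_j\le\gamma\}.
$$
The imaginary part of each factor of $c_S$ has a fixed sign in $\Re z>0$,
so $\arg c_S$ changes by $O(1)$. Since $\ell(S_+)-\ell(S_-)=L_\gamma$, the
horizontal sides contribute $2L_\gamma(E'-E)/h+O(1)$ to the change of
$\arg D$.

Let $z_0$ be a top corner and put $g(\tau)=D(z_0-ih\tau)/D(z_0)$. At $z_0$
each term of \eqref{e:D} is at most $2|D(z_0)|$ in modulus, and for
$|\tau|\le4K$ it changes by a bounded factor. So
$g(\tau)+\overline{g(\bar\tau)}$ is holomorphic and uniformly bounded on
this disc, and equals $2$ at the center. By Jensen's formula $\Re g$ has
$O(1)$ zeros in $[0,2K]$. Each vertical side therefore contributes $O(1)$.
\end{proof}

\begin{remark}
Proposition~\ref{p:dominant} also covers energies outside a fixed window.
Suppose that $z=h^{o(1)}$ and $\Im z\ge-Mh\Lambda$, as in \cite{DMW}, and
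that $\Re z\ne0$. Then $b(z)=\Lambda(\beta^++o(1))$, and $d(z)=O(1)$ by
\eqref{e:flux}. So every limit point of $-\Im z/(h\Lambda)$ lies in
$\Gamma$. (If all $\beta_j>0$, the case $\Re z=0$ does not occur, because
there $D\to1$.)

If instead $h$ is fixed and $\Re z\to\infty$, then $b_j(z)=\log|z|+O(1)$
for all $j$. We get first $\Im z=O(\log|z|)$, and then
$\Im z=-h(x_N-x_1)^{-1}\log|z|+O(1)$. Thus a single string remains at high
energy; compare the discussion of \cite[Conjecture 2]{Br} in \cite{Cu}.
\end{remark}

\subsection{The second term}\label{s:second}

Fix $\gamma\in\Gamma$ and define $s(z)$ by
$$
\Im z=-\gamma h\log(1/h)-h\,s(z).
$$
We describe $s(z)$ by averaging over a torus. This is the method of Jessen
and Tornehave \cite{JeTo}; see \cite{BaGa} for almost periodic functions in
the study of resonances of quantum graphs.

Let $\Theta(\xi)=(e^{2i\ell_1\xi},\dots,e^{2i\ell_{N-1}\xi})$. The closure
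$\TT$ of $\Theta(\RR)$ is a torus, with Haar probability measure $d\theta$.
It is all of $(S^1)^{N-1}$ if the $\ell_j$ are rationally independent. With
$|a|=\sum a_j$, the description of $c_S$ shows that
$$
c_S^0(E)=\lim_{h\to0}h^{|a|-b(\pa S)}c_S(E)
$$
exists and is nonzero for $E>0$. Let $\Phi=\max_S\phi_S(\gamma)$ and
$\theta^S=\prod_{j\in S}\theta_j$. For
$p=(E,\theta)\in(0,\infty)\times\TT$ put
\begin{equation}\label{e:q}
q_p(\zeta)=\sum_{S:\,\phi_S(\gamma)=\Phi}c_S^0(E)\,\theta^Se^{2i\ell(S)\zeta}.
\end{equation}
By Lemma~\ref{l:newton} every $S$ in this sum is contained in $S_+$.
Letting $t\downarrow\gamma$ in the lemma shows that $S_+$ itself occurs.
Hence $q_p\not\equiv0$.

\begin{theorem}\label{t:second}
Let $\mathcal A$ be the set of $(E,s)\in(0,\infty)\times\RR$ such that
$q_{E,\theta}(-is)=0$ for some $\theta\in\TT$, and let
$\mathcal J(E,s)=\int_\TT\log|q_{E,\theta}(-is)|\,d\theta$.
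\begin{enumerate}
\item Every limit in $(0,\infty)\times\RR$ of $(\Re z,s(z))$, along a
sequence of resonances with $h\to0$, lies in $\mathcal A$. Conversely,
every point of $\mathcal A$ is the limit for a family of resonances defined
for all small $h$.
\item For $\varphi\in C_c^\infty((0,\infty)\times\RR)$, summing over
resonances,
$$
\lim_{h\to0}2\pi h\sum_z\varphi(\Re z,s(z))
=\iint\mathcal J\,\pa_s^2\varphi\,ds\,dE.
$$
\item Suppose that all $\beta_j>0$ and that the $\ell_j$ are rationally
independent. Let $J^\pm$ be the set of indices minimizing
$\beta_j\mp2\gamma x_j$, and put
$$
A^\pm=\sum_{j\in J^\pm}|C_j|e^{\pm2sx_j},\qquad
B^\pm=\Big(2\max_{j\in J^\pm}|C_j|e^{\pm2sx_j}-A^\pm\Big)_+.
$$
Then $\mathcal A=\{B^-B^+\le4E^2\le A^-A^+\}$ if $\gamma=\gamma_*$, and
$\mathcal A=\{B^-B^+=0\}$ if $\gamma>\gamma_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $z=E-i\gamma h\Lambda+h\zeta$ and
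\begin{equation}\label{e:f}
f_{p,h}(\zeta)=h^{|a|+\Phi}\sum_Sc_S(z)\,h^{-2\gamma\ell(S)}\theta^S
e^{2i\ell(S)\zeta}.
\end{equation}
The term indexed by $S$ has order $h^{\Phi-\phi_S(\gamma)}$, so
$f_{p,h}\to q_p$ locally uniformly in $(p,\zeta)$. At the point
$p_h(E)=(E,\Theta(E/h))$ we have $f_{p,h}(\zeta)=h^{|a|+\Phi}D(z)$.

We need two properties of the curve $p_h$. First, for every $p$ there are
$E_h$ with $p_h(E_h)\to p$. This is because $\Theta([0,T])$ is
$\varepsilon$-dense in $\TT$ for $T$ large, and so are all its translates.
Second, for continuous $G$ and any window,
\begin{equation}\label{e:equi}
\int_{E_1}^{E_2}G(p_h(E))\,dE\to\int_{E_1}^{E_2}\!\int_\TT G\,d\theta\,dE.
\end{equation}
For a function of $E$ times a character of $\TT$ this is the
Riemann--Lebesgue lemma, and such products span a dense subspace.

Part (1) follows from the first property, Hurwitz's theorem, and the
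identity
\begin{equation}\label{e:shift}
q_{E,\theta}(\zeta+\xi)=q_{E,\theta\Theta(\xi)}(\zeta),\qquad\xi\in\RR.
\end{equation}

For (2), take $\chi\in C_c^\infty(\RR)$ with integral $1$ and put
$$
G(p)=\sum_{q_p(\zeta)=0}\chi(\Re\zeta)\varphi(E,-\Im\zeta)
=\frac1{2\pi}\iint\log|q_p(\xi-is)|\,
\Delta_{\xi,s}\big(\chi(\xi)\varphi(E,s)\big)\,d\xi\,ds.
$$
By Hurwitz's theorem and compactness, $G$ is continuous and
\begin{equation}\label{e:smear}
\begin{split}
h\sum_z\varphi(\Re z,s(z))
&=\int\sum_z\chi\Big(\frac{\Re z-E}h\Big)\varphi(\Re z,s(z))\,dE\\
&=\int G(p_h(E))\,dE+o(1).
\end{split}
\end{equation}
Now apply \eqref{e:equi}. The functions $\log|q_p|$ are bounded in
$L^1_{\rm loc}$ for $p$ in a compact set, so we may integrate in $\theta$
first. By \eqref{e:shift} this replaces $\log|q_p(\xi-is)|$ by
$\mathcal J(E,s)$. Since $\int\chi''=0$, we obtain (2).

For (3), filling a gap between two runs of $S$ strictly increases
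$\phi_S(\gamma)$. So only single runs and the empty set can occur in
\eqref{e:q}. The maximum of $2\gamma(x_k-x_j)-\beta_j-\beta_k$ over all
$j,k$ is attained exactly on $J^-\times J^+$. It is zero if
$\gamma=\gamma_*$ and positive otherwise, so all these pairs have $j<k$.
With $\omega_k=\theta_1\cdots\theta_{k-1}$ we conclude that
$$
q_p(-is)=\mathbf 1_{\gamma=\gamma_*}+\frac1{4E^2}
\Big(\sum_{j\in J^-}C_j\omega_j^{-1}e^{-2sx_j}\Big)
\Big(\sum_{k\in J^+}C_k\omega_ke^{2sx_k}\Big).
$$
Up to a common factor, which cancels, the $\omega_k$ are arbitrary numbers
of modulus one. The two sums then range independently over the annuli
$B^\pm\le|\cdot|\le A^\pm$, and (3) follows.
\end{proof}

\subsection{Potentials with jumps}

Lemma~\ref{l:newton} applies equally to the class studied in \cite{Cu}.
Let $V\colon\RR\to\CC$ vanish outside $[x_1,x_N]$, and let $\nu_j\ge0$ be
integers. Assume that $V$ is $C^{n_j}$ up to the boundary on each bounded
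$I_j$, where $n_j=\max(\nu_j,\nu_{j+1})+1$, and that $V^{(\nu_j)}$ is the
first derivative of $V$ to jump at $x_j$. These are conditions (i) and (ii)
of \cite[Definition 1.5]{Cu}; we do not need condition (iii). The nonzero
resonances are the $\lambda$ for which $-u''+Vu=\lambda^2u$ has a nonzero
solution proportional to $e^{-i\lambda x}$ on $I_0$ and to $e^{i\lambda x}$
on $I_N$.

\begin{theorem}\label{t:jumps}
Define $\Gamma$ and $L_\gamma$ using $b_j=\nu_j+2$. There is $K$ such that
every resonance of sufficiently large modulus satisfies
$|\Im\lambda+\gamma\log|\lambda||\le K$ for some $\gamma\in\Gamma$. For
each $\gamma\in\Gamma$, the number of these with $0<\Re\lambda\le r$ is
$L_\gamma r/\pi+O(1)$.
\end{theorem}

So there are at most $N-1$ strings. Taking $\ell_j=1$ and $\gamma_j=j+1$ in
\eqref{e:sharp} gives integers $b_j\ge2$ for which there are exactly $N-1$.

\begin{proof}
On a bounded interval $I_j$ we use the WKB approximations
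$$
w^\pm=\pm i\lambda+\sum_{k=1}^{n_j}\frac{\rho_k}{(\pm2i\lambda)^k},\qquad
\rho_1=V,\quad\rho_{k+1}=-\rho_k'-\sum_{m=1}^{k-1}\rho_m\rho_{k-m}.
$$
They satisfy $w'+w^2=V-\lambda^2+O(|\lambda|^{-n_j})$. On $I_0$ and $I_N$
let $w^\pm=\pm i\lambda$. Define $y$ by $u=y^-+y^+$ and
$u'=w^-y^-+w^+y^+$. Then on a bounded $I_j$
$$
y'=\big(\diag(w^-,w^+)+O(|\lambda|^{-\max(b_j,b_{j+1})})\big)y.
$$
Now $\rho_k$ is $\pm V^{(k-1)}$ plus a polynomial in lower derivatives, so
the first $\rho_k$ to jump at $x_j$ is $\rho_{\nu_j+1}$. Hence across $x_j$
the vector $y$ is multiplied by a matrix with diagonal entries $1+o(1)$,
whose off-diagonal entries are nonzero constants times
$\lambda^{-b_j}(1+o(1))$.

Start with $y=(1,0)$ just left of $x_1$. The resonances are the zeros of
$F(\lambda)=e^{i\lambda(x_N-x_1)}y^-(x_N+0)$. Expand $F$ by Duhamel's
formula in all the off-diagonal entries. The terms are indexed by the set
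$\Sigma\subset[x_1,x_N]$ on which the second component is used. This is a
finite union of intervals, whose endpoints are summed over the $x_j$ and
integrated over the remaining points. The sets with $k$ endpoints have
total measure at most $(N+x_N-x_1)^k/k!$. Put $b(x_j)=b_j$, put
$b(x)=\max(b_j,b_{j+1})$ inside $I_j$, and let $t=-\Im\lambda$. The term
indexed by $\Sigma$ is then bounded by
$$
C^{k+1}e^{2t|\Sigma|}\prod_{x\in\pa\Sigma}|\lambda|^{-b(x)}.
$$
Let $S=\{j:\gamma_j\log|\lambda|<t\}$ and $\Sigma_*=\bigcup_{j\in S}I_j$.
The term indexed by $\Sigma_*$ is a nonzero constant times
$\lambda^{-b(\pa S)}e^{2i\ell(S)\lambda}(1+o(1))$.

The piecewise linear function with values $\psi_j$ at $x_j$ satisfies
$|\psi(x)|\le b(x)$, and $\psi'=2\gamma_j$ on $I_j$, by \eqref{e:psi}. So
\eqref{e:dual} holds for $\Sigma$, with an integral over $\Sigma$ in place
of the sum. The ratio of the term $\Sigma$ to the term $\Sigma_*$ is
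therefore at most
$$
C^{k+1}e^{-2d\,|\Sigma\triangle\Sigma_*|},\qquad
d=\min_j\big|t-\gamma_j\log|\lambda|\big|.
$$
The total of these bounds over $\Sigma\ne\Sigma_*$ is bounded for $d\ge0$,
and tends to zero as $d\to\infty$ by dominated convergence. Thus $F$ is
always bounded by a multiple of its term $\Sigma_*$, and that term
dominates once $d$ is large. This proves the first claim. The count follows
from the argument principle exactly as in Theorem~\ref{t:main}, with the
curves $\Im\lambda=-\gamma\log\Re\lambda\pm(K+1)$ as top and bottom sides.
\end{proof}

\section{Power strings for strong deltas}

We return to the operator $P$. By \eqref{e:gamma}, $\gamma_j=0$ exactly
when $I_j$ lies between two poles with nonpositive exponents. In this
section we assume that there are two such poles, and we find the order of
magnitude of $\Im z$ on the string $\gamma=0$.

\subsection{Arbitrary strengths}

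Fix any function $R(h)\to\infty$ with $R(h)=o(\log(1/h))$. For $\kappa\ge0$
let $n_\kappa(h)$ be the number of resonances with
$$
E_1\le\Re z\le E_2,\qquad h^{1+\kappa}/R(h)\le-\Im z\le R(h)\,h^{1+\kappa}.
$$
Put
$$
\kappa_j=2\min(a_1+\dots+a_j,\ a_{j+1}+\dots+a_N),\qquad1\le j\le N-1.
$$

\begin{theorem}\label{t:power}
Suppose that $0\in\Gamma$.
\begin{enumerate}
\item There is $c>0$ such that, for small $h$, every resonance with
$E_1\le\Re z\le E_2$ has $-\Im z\ge c\,h^{1+\max_j\kappa_j}$.
\item The limits
$$
d_\kappa=\lim_{h\to0}\frac{\pi h\,n_\kappa(h)}{E_2-E_1}
$$
exist and are independent of $R$. Only finitely many are nonzero, and
$\sum_\kappa d_\kappa=L_0$.
\item If the $\ell_j$ are rationally independent, then $d_\kappa$ is the
sum of the $\ell_j$ for which $\gamma_j=0$ and $\kappa_j=\kappa$.
\end{enumerate}
\end{theorem}

In case (3) the exponent in (1) is therefore optimal, and the strings
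\eqref{e:log} with $\gamma>0$ and the strings \eqref{e:power} together
number at most $N-1$.

\begin{proof}
For (1) we may assume $|\Im z|\le h$. Since $M_j^{\pm1}=O(h^{-a_j})$, on
$I_j$ we have both
$$
|y|\le Ch^{-a_1-\dots-a_j}|u(x_1)|\quad\text{and}\quad
|y|\le Ch^{-a_{j+1}-\dots-a_N}|u(x_N)|.
$$
Now use \eqref{e:flux}.

For (2) we use the functions \eqref{e:q} and \eqref{e:f} with $\gamma=0$,
and hence $\Phi=0$. The exponents come from a second Newton polygon.

\begin{lemma}\label{l:local}
Let $\rho>0$. Every $p_0\in(0,\infty)\times\TT$ has a neighborhood $U$,
with an open subset $U'$ of full measure in $U$, and a finite set
$\mathcal K\subset[0,\infty)$, such that the following holds for small $h$,
locally uniformly in $p\in U'$. Every zero of $f_{p,h}$ with
$|\zeta|\le\rho$ satisfies $|\Im\zeta|\asymp h^\kappa$ for some
$\kappa\in\mathcal K$.
\end{lemma}

\begin{proof}[Proof of Lemma]
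Increase $\rho$ so that $q_{p_0}$ has no zeros on $|\zeta|=\rho$. Let
$\tau(h)$ be the vector consisting of $h$ and of the $h^{|\beta_j|}$ with
$\beta_j\ne0$. Then $f_{p,h}(\zeta)$ is the value at $\tau=\tau(h)$ of an
analytic function of $(p,\tau,\zeta)$ which equals $q_p(\zeta)$ at
$\tau=0$. For $(p,\tau)$ near $(p_0,0)$ this function has a fixed number of
zeros $\zeta_1,\dots,\zeta_n$ in the disc. Their power sums are given by
contour integrals, and so are real analytic in $(p,\tau)$. The same is then
true of the coefficients of
$$
\prod_{j,k=1}^n(Y-\zeta_j+\bar\zeta_k)=\sum_re_r(p,\tau)Y^r.
$$

Expand $e_r$ in powers of $\tau$ and substitute $\tau(h)$. Only finitely
many monomials give an exponent of $h$ below any given bound. So, on a
small connected neighborhood $U$ of $p_0$, either $e_r(p,\tau(h))$ vanishes
identically or
$$
e_r(p,\tau(h))=h^{\alpha_r}(g_r(p)+o(1))
$$
uniformly, with $g_r$ real analytic and not identically zero. The second
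alternative holds for $e_0$. Indeed, for all small $h$ some $p_h(E)$ lies
in $U$, and there all $\Im\zeta_j<0$ by \eqref{e:flux}.

Let $U'$ be the set where none of the $g_r$ vanishes. On compact subsets of
$U'$, and for small $h$, the roots $Y$ are nonzero. At a root the two
largest terms $e_rY^r$ have comparable moduli. Hence $|Y|\asymp h^\kappa$,
where $\kappa$ is one of the finitely many numbers
$(\alpha_r-\alpha_{r'})/(r'-r)$, and $\kappa\ge0$ because the roots are
bounded. It remains to note that each $2i\Im\zeta_j$ is a root.
\end{proof}

Take $\chi\in C_c(\CC)$ with $\int\chi(\xi+i\eta)\,d\xi=1$ for
$|\eta|\le K$, and take $\rho$ so that $\chi$ is supported in
$|\zeta|<\rho$. Let $G_{\kappa,h}(p)$ be the sum of $\chi(\zeta)$ over the
zeros of $f_{p,h}$ with $h^\kappa/R(h)\le|\Im\zeta|\le R(h)h^\kappa$. These
functions are uniformly bounded on $X=[E_1,E_2]\times\TT$. All resonances
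counted by $n_\kappa$ belong to the string $\gamma=0$, so as in
\eqref{e:smear}
$$
h\,n_\kappa(h)=\int_{E_1}^{E_2}G_{\kappa,h}(p_h(E))\,dE+O(h).
$$

Cover $X$ by finitely many sets $U$ from the lemma. Let $X'$ be the union
of the sets $U'$, and let $\mathcal K$ now be the union of their sets of
exponents. Take $p_1\in X'$ and a zero $\zeta_0$ of $q_{p_1}$ with
$|\zeta_0|<\rho$. For $p$ in a small ball about $p_1$ and $h$ small, the
zeros of $f_{p,h}$ near $\zeta_0$ depend continuously on $(p,h)$, and the
ranges $|\Im\zeta|\asymp h^\kappa$, $\kappa\in\mathcal K$, are disjoint. By
connectedness, the number $m_\kappa(\zeta_0)$ of these zeros with exponent
$\kappa$ is constant. Therefore
$$
G_{\kappa,h}(p)\to G_\kappa(p_1):=\sum_{\zeta_0}m_\kappa(\zeta_0)\chi(\zeta_0)
\qquad\text{as }(p,h)\to(p_1,0).
$$
It follows that $G_\kappa$ is continuous on $X'$ and that the convergence
is locally uniform there. Apply \eqref{e:equi} to $\sigma G_\kappa$ and to
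$1-\sigma$, where $\sigma\in C_c(X')$ increases to $1$ on $X'$. Since
$X\setminus X'$ is a null set, we get
\begin{equation}\label{e:dk}
h\,n_\kappa(h)\to\int_XG_\kappa\,d\theta\,dE.
\end{equation}
The limit does not depend on $R$, and it vanishes for
$\kappa\notin\mathcal K$. Moreover $\sum_\kappa G_\kappa$ is the sum of
$\chi$ over all zeros of $q_p$. By the same computation, its integral is
the limit of $h$ times the number of resonances in the whole string. This
is $L_0(E_2-E_1)/\pi$ by Theorem~\ref{t:main}, which proves (2).

For (3) we compute $m_\kappa(\zeta_0)$ for almost every $p$. By
\eqref{e:M}, at a strong pole $h^{a_j}M_j^{\pm1}$ tends to a matrix whose
kernel and range are both the Dirichlet line $\mathcal D=\{y^-+y^+=0\}$. At
the other poles $M_j$ has an invertible limit. So, up to a nonzero
constant, $q_p$ is a product of factors $q^\Omega$, one for each component
$\Omega$ of the complement of the strong poles. The factor $q^\Omega$
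vanishes exactly when the limiting transfer matrix across $\Omega$, with
$W_j=\theta_je^{2i\ell_j\zeta}$, maps the line prescribed at the left end
to the line prescribed at the right end. The prescribed lines are
$\mathcal D$ at a strong pole, $\{y^+=0\}$ on $I_0$, and $\{y^-=0\}$ on
$I_N$.

At a pole which is not strong, the limit of $\Upsilon_j$ has real part
zero, so the limit of $M_j$ preserves $|y^-|^2-|y^+|^2$. The matrix
$\diag(1,W_j)$ adds $(1-|W_j|^2)|y^+|^2$ to this form. The form is zero on
$\mathcal D$, positive on $\{y^+=0\}$ and negative on $\{y^-=0\}$. It
follows that $q^\Omega$ has only real zeros if $\Omega$ is bounded, and no
real zeros if $\Omega$ is unbounded. Nonreal zeros give the exponent
$\kappa=0$.

Different factors depend on disjoint groups of the $\theta_j$, which are
now independent. By \eqref{e:shift} we can translate the zeros of one
factor while leaving the others fixed. So for almost every $p$, each real
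zero $\zeta_0$ belongs to just one factor $q^\Omega$. Take $p_h(E_h)\to p$
and resonances $z=E_h+h\zeta$ with $\zeta\to\zeta_0$, and follow $y$ from
$I_0$ to $\Omega$. Since the factors to the left of $\Omega$ do not vanish
at $\zeta_0$, induction shows that the limiting direction of $y$ on arrival
at each strong pole $x_j$ differs from $\mathcal D$. Hence $|y|$ is
multiplied there by a factor $\asymp h^{-a_j}$, and the new direction tends
to $\mathcal D$. The same argument applies from $I_N$. Thus for
$I_j\subset\overline\Omega$,
$$
\|u\|\asymp h^{-a_1-\dots-a_j}|u(x_1)|\asymp h^{-a_{j+1}-\dots-a_N}|u(x_N)|,
$$
and \eqref{e:flux} gives $-\Im z\asymp h^{1+\kappa_j}$.

Finally, the $\theta$-average of $\log|q^\Omega(-is)|$ is $O(1)$ as
$s\to-\infty$ and $2|\Omega|s+O(1)$ as $s\to+\infty$. By the computation in
the proof of Theorem~\ref{t:second}(2), the sum of $\chi$ over the zeros of
$q^\Omega$ has average $|\Omega|/\pi$. By \eqref{e:dk}, each bounded
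$\Omega$ contributes $|\Omega|$ to $d_{\kappa_j}$. This proves (3) for
$\kappa>0$, and the case $\kappa=0$ follows from $\sum d_\kappa=L_0$.
\end{proof}

\subsection{Distinct strengths}

Suppose now that all poles are strong and that the $a_j$ are distinct. The
lengths are arbitrary, so several intervals may have a common Dirichlet
frequency $\xi$. Put
$$
B(\xi)=\{j:\xi\ell_j\in\pi\ZZ\},
$$
and call $B$ \emph{admissible} if it is nonempty and equals $B(\xi)$ for
some $\xi>0$.

Any set $B\subset\{1,\dots,N-1\}$ divides the indices $1,\dots,N$ into
\emph{blocks}, with $j$ and $j+1$ in the same block when $j\in B$. The
\emph{leader} of a block is its index with the largest $a_j$. The remaining
$|B|$ indices are \emph{followers}. Given a follower $m$ and an index
$j\ne m$, put $w_j=a_j$ if $j$ leads a block not containing $m$, and
$w_j=(a_j-a_m)_+$ otherwise. Define
$$
\kappa^-(B,m)=2a_m+2\sum_{j<m}w_j,\qquad
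\kappa^+(B,m)=2a_m+2\sum_{j>m}w_j,
$$
and let $\kappa(B,m)$ be the smaller of the two.

\begin{theorem}\label{t:distinct}
Let the $\beta_j$ be negative and distinct. Then $d_\kappa>0$ if and only
if $\kappa=\kappa(B,m)$ for an admissible $B$ and one of its followers $m$.
There are at most $2^{N-1}-1$ such values. This bound is attained when
$\beta_j=-2^{j-1}$ and the numbers $1/\ell_j$ are distinct primes.
\end{theorem}

\begin{proof}
We use a second expansion of $D$. Let $g_j=2i\Upsilon_j$, so that
$|g_j|\asymp h^{-a_j}$, and let $u=e^{-i\lambda x}$ on $I_0$. Then
\begin{equation}\label{e:volterra}
\begin{split}
u(x)&=e^{-i\lambda x}+\sum_{x_j<x}g_ju(x_j)\sin\lambda(x-x_j),\\
D&=1-\frac1{2i}\sum_je^{i\lambda x_j}g_ju(x_j).
\end{split}
\end{equation}
Iterating the first formula gives
\begin{equation}\label{e:FT}
g_mu(x_m)=\sum_{\max T=m}F_T,\qquad
F_T=e^{-i\lambda x_{j_1}}\prod_{k=1}^ng_{j_k}
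\prod_{k=1}^{n-1}\sin\lambda(x_{j_{k+1}}-x_{j_k}),
\end{equation}
where $T=\{j_1<\dots<j_n\}$.

Fix $\eta>0$. Call $\xi$ \emph{good} if $B=B(\xi)$ is nonempty and
$|\sin\xi\ell_j|\ge\eta$ for all $j\notin B$. Let $\xi\in[E_1/h,E_2/h]$ be
good, and let $\lambda=\xi+\zeta$ with $\zeta=o(1)$. Then
$|\sin\lambda(x_k-x_j)|$ is always bounded. It is $\asymp|\zeta|$ for
distinct $j,k$ in the same block, and $\asymp1$ for $j,k$ in adjacent
blocks. If $n(T)$ is the number of blocks meeting $T$, we get
$$
|F_T|\le C\sigma_T,\qquad
\sigma_T=|\zeta|^{|T|-n(T)}\prod_{j\in T}h^{-a_j},
$$
and $|F_T|\asymp\sigma_T$ if those blocks are consecutive.

If $T$ misses a block, adding its leader multiplies $\sigma_T$ by a
negative power of $h$. If $T$ meets a block but omits its leader, so does
replacing one of its elements in that block by the leader. Adding an index
$j$ in a block which is already met multiplies $\sigma_T$ by
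$|\zeta|h^{-a_j}$. Now let $m$ be a follower and $A$ a large constant. On
each circle $|\zeta|=A^{\pm1}h^{a_m}$, one term of $D$ then exceeds all the
others together. It is the term for which $T$ consists of all leaders and
of the followers $j$ with $h^{a_j}<|\zeta|$. Its only zero in the disc is
$\zeta=0$, with order equal to the number of followers in $T$. By
Rouch\'e's theorem there is exactly one resonance between the two circles.

At this resonance $|\zeta|\asymp h^{a_m}$. Because the $a_j$ are distinct,
the same comparison shows that one term dominates the sum for $g_mu(x_m)$
in \eqref{e:FT}. Its set $T$ consists of $m$, the leaders of the blocks to
the left of that of $m$, and all $j<m$ with $a_j>a_m$. Hence
$$
|g_mu(x_m)|\asymp h^{-\kappa^-(B,m)/2}|u(x_1)|.
$$
For $T\subset\{1,\dots,m-1\}$ we have $\sigma_T\le C\sigma_{T\cup\{m\}}$,
so \eqref{e:volterra} gives $|u|\le C|g_mu(x_m)|$ on $[x_1,x_m]$.
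Reflecting the line gives the corresponding statements for $\kappa^+$,
$u(x_N)$ and $[x_m,x_N]$. Since the jump of $y$ at $x_m$ has size
$\asymp|g_mu(x_m)|$, we conclude that $\|u\|\asymp|g_mu(x_m)|$. By
\eqref{e:flux},
$$
-\Im z\asymp h^{1+\kappa(B,m)}.
$$

We have found $|B(\xi)|$ resonances near each good $\xi$, and distinct good
points are at least $c\eta$ apart. The sum of $|B(\xi)|$ over all
$\xi\in[E_1/h,E_2/h]$ is $(x_N-x_1)(E_2-E_1)/(\pi h)+O(1)$. By
Theorem~\ref{t:main}, this is also the total number of resonances in the
window. As $\xi$ runs through $(\pi/\ell_k)\ZZ$, the numbers $\xi\ell_j$
modulo $\pi$ either take finitely many values or are equidistributed. So
the upper density of the $\xi$ with $B(\xi)\ne\emptyset$ which are not good
tends to zero with $\eta$. Also, each admissible $B$ occurs with positive
lower density, because $B(k\xi)$ is periodic in the integer $k\ge1$. This
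proves the first assertion.

Next we count the values $\kappa(B,m)$, allowing all nonempty $B$. For each
value $\kappa$ choose a pair $(B,m)$ which gives it and has $|B|$ as small
as possible. It suffices to show that different values have different sets
$B$. Given $B$, put $l=\min B$, $r=1+\max B$, and
$$
\kappa_0^-=2(a_1+\dots+a_l),\qquad\kappa_0^+=2(a_r+\dots+a_N).
$$
Every follower satisfies $\kappa^+(B,m)\ge\kappa_0^+$, because $m\le r$,
$w_j=a_j$ for $j>r$, and $a_m+w_r\ge a_r$ if $m<r$. Likewise
$\kappa^-(B,m)\ge\kappa_0^-$.

Suppose that the chosen pair has $\kappa=\kappa^-(B,m)$. When $r-1$ is
removed from $B$, all leaders remain leaders, and exactly one follower $m'$
becomes a leader. It is $r$ if $r$ was a follower, and otherwise the second
strongest index in the block of $r$. In both cases
$\kappa^+(B,m')=\kappa_0^+$. For any other follower, the removal leaves
$\kappa^-$ unchanged and does not decrease $\kappa^+$. So minimality of
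$|B|$ forces $m=m'$. Thus $B$ determines $\kappa$, and
$\kappa_0^-\le\kappa\le\kappa_0^+$. Symmetrically, if
$\kappa=\kappa^+(B,m)$, then $B$ determines $\kappa$, and
$\kappa_0^+\le\kappa\le\kappa_0^-$. If one set $B$ were chosen for a value
of each type, both values would equal $\kappa_0^-=\kappa_0^+$. This proves
the bound $2^{N-1}-1$.

In the example every nonempty $B$ is admissible, as we see by taking
$\xi=\pi\prod_{j\in B}\ell_j^{-1}$. The followers are the elements of $B$,
and
$$
\kappa^-(B,m)=2^m+\sum_{j<m,\ j\notin B}2^j<2^N\le\kappa^+(B,m).
$$
So the exponents are $2,4,\dots,2^N-2$.
\end{proof}

\section{Some examples and discussion of the results}

Two examples with three deltas show that the error terms above cannot be
removed.

First let the $\beta_j$ be positive, with
$(\beta_1+\beta_2)/\ell_1=(\beta_3-\beta_2)/\ell_2$ and $\ell_1/\ell_2$
irrational. This is the borderline between one and two strings in
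\cite{DMW}. Here $\Gamma=\{\gamma_*\}$, $J^-=\{1\}$ and $J^+=\{2,3\}$. By
Theorem~\ref{t:second}, the points $(\Re z,s(z))$ fill out the band
$$
\big||C_2|-|C_3|e^{2\ell_2s}\big|\le\frac{4E^2e^{-2\ell_1s}}{|C_1|}
\le|C_2|+|C_3|e^{2\ell_2s}.
$$
This set has interior points. So the error $O(h)$ in
Theorem~\ref{t:main} is optimal, and the curves with error $o(h)$ found in
\cite{Br} have no analogue for general parameters.

Next let $\beta=(-1,-2,-4)$, $\ell_1=\sqrt2$ and $\ell_2=1$. By
Theorem~\ref{t:power} there are two power strings, with $-\Im z$ of order
$h^3$ and $h^7$. Fix $0<\delta<1$. Since $\sqrt2$ is badly approximable,
any $n$ consecutive multiples of it are $O(1/n)$-dense modulo $1$. We can
therefore choose $\xi\in\pi\ZZ$ with $h\xi\to(E_1+E_2)/2$ and
$|\sin\xi\ell_1|\asymp h^\delta$. On the circle $|\lambda-\xi|=Ah^2$ we
have $|F_{\{1,2,3\}}|\asymp Ah^{\delta-5}$ and
$|F_{\{1,3\}}|\asymp h^{\delta-5}$, while the other terms of $D$ are
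$O(Ah^{-4})$. For large $A$ there is thus a resonance inside the circle.
For it, \eqref{e:volterra} and \eqref{e:FT} give $|u(x_1)|\asymp1$ and
$\|u\|\asymp|g_2u(x_2)|\asymp h^{\delta-3}$. By \eqref{e:M},
$|u(x_3)|\le Ch^4\|u\|=o(1)$. Hence $-\Im z\asymp h^{7-2\delta}$. So sparse
families of resonances realize a continuum of powers. Unlike the
logarithmic strings, the power strings can account for the resonances only
up to a set of density zero.

One question remains. If the lengths are rationally dependent and the
exponents are not both negative and distinct, Theorem~\ref{t:power} shows
that the number of power strings is finite but gives no explicit bound. We
do not know whether the bound $2^{N-1}-1$ of Theorem~\ref{t:distinct} holds
in that case as well.

\end{document}
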